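\documentclass[a4paper, 12pt]{article}
\usepackage[british]{babel}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate,hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\SpecR}{Spec_R}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\Z}{\mathbb{Z}}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Automorphisms and Reidemeister spectra of direct products of nilpotent groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of P.\ Senden's description of the automorphisms and the Reidemeister spectrum of a direct product of rationally indecomposable, finitely generated, torsion-free nilpotent groups. Its main step is the binomial expansion of a cube. The proof uses no chain conditions, Hirsch lengths or Lie algebras. It applies to all finitely generated, directly indecomposable factors whose centre is torsion-free and has finite image in the abelianisation.
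\end{abstract}

\section{Introduction}

An endomorphism $\phi$ of a group $G$ determines an action of $G$ on itself, given by $z \cdot x = zx\phi(z)^{-1}$. The orbits are the \emph{$\phi$-conjugacy classes}, and their number $R(\phi) \in \{1, 2, \ldots\} \cup \{\infty\}$ is the \emph{Reidemeister number} of $\phi$. The values that $R$ takes on $\Aut(G)$ form the \emph{Reidemeister spectrum} $\SpecR(G)$. If $\infty$ is the only value, $G$ is said to have the \emph{$R_\infty$-property}. For nilpotent groups these numbers have a topological meaning: the Nielsen number of a self-map of a compact nilmanifold equals the Reidemeister number of the induced endomorphism if the latter is finite, and is zero otherwise \cite{HK}.

P.\ Senden \cite{Senden21} asked how the spectrum of a direct product depends on the spectra of its factors. In \cite{Senden22} he answered this for finitely generated torsion-free nilpotent factors with directly indecomposable rational Malcev completion. He showed that, if the factors are non-abelian, every automorphism permutes them up to homomorphisms into the centre, and he deduced a formula for the spectrum. Similar descriptions of the automorphisms were known for finite factors \cite{Bidwell,BCM} and for centreless ones \cite{Johnson,Senden21}.

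We know of two proofs of this theorem. The original one uses a Fitting decomposition of a finite index subgroup to find injective maps between the factors. It then shows that these are isomorphisms by an induction on the number of distinct Hirsch lengths, with the help of a theorem of B.\ Wehrfritz. J.\ Der\'e and K.\ Vandermeersch \cite{DV} start instead from a Krull--Schmidt theorem for Lie algebras, following \cite{FGH}, lift the result to algebraic groups, and descend to the discrete groups through algebraic hulls. Their method also covers monomorphisms and virtually solvable minimax groups, which we do not treat.

Our purpose is to prove Senden's theorem by a direct calculation in the groups themselves. We keep two ingredients of \cite{Senden22}, both of which are established afresh below. The first, familiar from proofs of the Krull--Schmidt theorem, is that an automorphism of the product yields decompositions $1 = \theta + \eta$ of the identity map of each factor. The second is that the centre of each factor lies in the isolator of its commutator subgroup. The simplification comes from using this inclusion at the very start. It forces $\theta^2\eta^2 = 0$, and expanding $1 = (\theta + \eta)^3$ then splits the factor itself as $\im\theta^2 \times \im\eta^2$. There is no subgroup of finite index or rational completion from which to descend.

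That conditions on the centre can replace chain conditions is an old idea in the theory of direct decompositions; see V.\ Ko\v{r}\'inek \cite{Korinek}, A.\ Kurosh \cite{Kurosh} and R.\ Baer \cite{BaerDirect,BaerCentre}. Our Lemma~\ref{lem:split} is an explicit instance of the splitting of endomorphisms studied in \cite{BaerSplit}, and the cubic identity is the one commonly used to lift idempotents modulo an ideal of square zero. Closest to our hypothesis is the work of M.\ Brescia \cite{Brescia}, who describes $\Aut(H \times K)$ when $H$ and $K$ have no common direct factor and one of them has its centre inside its commutator subgroup. Neither assumption need hold in Senden's setting.

Section 2 contains elementary lemmas on Reidemeister numbers and on the centre. In Section 3 we determine the automorphisms and then the spectrum, first without and then with a free abelian factor. Section 4 shows that the results cover more groups than those of \cite{Senden22}. Apart from textbook facts, the only result we use without proof is the existence and uniqueness of the rational completion.

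\section{Preliminaries}

\subsection{Reidemeister numbers}

We write $1$ for an identity map and $0$ for a trivial homomorphism, and we denote composition by juxtaposition. If two homomorphisms $\theta, \eta \colon G \to H$ have elementwise commuting images, then $\theta + \eta \colon x \mapsto \theta(x)\eta(x)$ is again a homomorphism. If $\eta$ has central image, so is $\theta - \eta \colon x \mapsto \theta(x)\eta(x)^{-1}$.

As in \cite{Johnson,Bidwell,Senden22}, we record an endomorphism $\phi$ of $G_1 \times \cdots \times G_k$ as a matrix. Its entry $\phi_{ij} \colon G_j \to G_i$ is the restriction of $\phi$ to $G_j$ followed by the projection onto $G_i$. Thus the $i$th coordinate of $\phi(x_1, \ldots, x_k)$ is $\phi_{i1}(x_1) \cdots \phi_{ik}(x_k)$. Since distinct factors commute, so do the images of distinct entries in one row. Composition of endomorphisms is matrix multiplication.

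For sets $S$ and $T$ of Reidemeister numbers, put $S \cdot T = \{st \mid s \in S, t \in T\}$, where a product involving $\infty$ is $\infty$. We write $S^{(j)}$ for the product of $j$ copies of $S$. A direct product of endomorphisms acts coordinatewise, so
\begin{equation} \label{eq:product}
	R(\alpha \times \delta) = R(\alpha)R(\delta).
\end{equation}

The next two lemmas are known. The first is a case of the addition formula for extensions (see e.g.\ \cite{GW}), and the second underlies \cite[Corollary~2.10]{Senden21}. We include the proofs.

\begin{lemma} \label{lem:extension}
Let $K$ be a normal subgroup of $G$ such that $G/K$ is free abelian of finite rank. Suppose that $\phi, \psi \in \End(G)$ map $K$ into itself, agree on $K$, and induce the same map on $G/K$. Then $R(\phi) = R(\psi)$.
\end{lemma}
\begin{proof}
Write $G/K$ additively, let $\bar{x}$ be the image of $x \in G$, and let $\bar\phi$ be the induced map. Put $L = \im(1 - \bar\phi)$. The $\phi$-conjugacy class of $x$ projects onto $\bar{x} + L$, and so does its $\psi$-conjugacy class. If $L$ has infinite index, both Reidemeister numbers are therefore infinite.

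Otherwise, $1 - \bar\phi$ is injective. Choose $T \subseteq G$ containing one lift of one element of each coset of $L$. Every $\phi$-conjugacy class meets $TK$. If $x, y \in TK$ and $y = zx\phi(z)^{-1}$, then $\bar{y} - \bar{x} = (1 - \bar\phi)(\bar{z})$. This gives $\bar{y} = \bar{x}$ by the choice of $T$, and then $z \in K$ by injectivity. Hence $R(\phi)$ is the number of orbits of $K$ on $TK$ under $z \cdot x = zx\phi(z)^{-1}$. The same holds for $\psi$, and the two actions of $K$ coincide.
\end{proof}

\begin{lemma} \label{lem:cycle}
Let $\psi_1, \ldots, \psi_m \in \Aut(G)$ and define $\psi \in \Aut(G^m)$ by
\[
	\psi(x_1, \ldots, x_m) = (\psi_1(x_2), \ldots, \psi_{m-1}(x_m), \psi_m(x_1)).
\]
Then $R(\psi) = R(\psi_1 \cdots \psi_m)$.
\end{lemma}
\begin{proof}
With indices modulo $m$, a tuple $(z_i)_i$ sends $(x_i)_i$ to $(z_i x_i \psi_i(z_{i+1})^{-1})_i$. Taking $z_1 = 1$ and choosing $z_m, \ldots, z_2$ in turn, we can make the last $m - 1$ coordinates trivial. So every class contains a tuple $(x, 1, \ldots, 1)$. Moreover, $(z_i)_i$ sends this tuple to $(y, 1, \ldots, 1)$ exactly when $z_i = \psi_i(z_{i+1})$ for $2 \leq i \leq m$ and $y = z_1 x \psi_1(z_2)^{-1}$. These equations leave $z_1$ free and reduce to $y = z_1 x (\psi_1 \cdots \psi_m)(z_1)^{-1}$.
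\end{proof}

\subsection{Homomorphisms into the centre}

For a group $G$, let $I(G)$ be the isolator of the commutator subgroup $\gamma_2(G)$, that is, the preimage in $G$ of the torsion subgroup of $G/\gamma_2(G)$. Every endomorphism of $G$ maps $I(G)$ into itself, and every homomorphism to a torsion-free abelian group is trivial on $I(G)$. If $G$ is finitely generated, then $G/I(G)$ is free abelian of finite rank.

\begin{defin}
A group $G$ \emph{satisfies} (Z) if $Z(G)$ is torsion-free and $Z(G) \leq I(G)$.
\end{defin}

This condition clearly passes to finite direct products.

\begin{lemma} \label{lem:central}
Let $G$ satisfy \textup{(Z)}, let $\nu \colon G \to Z(G)$ be a homomorphism and let $\psi \in \Aut(G)$. Then
\begin{enumerate}[1)]
	\item $\nu^2 = 0$;
	\item $\psi + \nu$ and $\psi - \nu$ are automorphisms of $G$;
	\item $R(\psi + \nu) = R(\psi)$, provided that $G$ is finitely generated.
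\end{enumerate}
\end{lemma}
\begin{proof}
We have $\im\nu \leq Z(G) \leq I(G) \leq \ker\nu$. This proves the first item, and the third follows from Lemma~\ref{lem:extension} with $K = I(G)$. The map $\mu = \psi^{-1}\nu$ also has central image, so $\mu^2 = 0$. Thus $1 + \mu$ and $1 - \mu$ are mutually inverse, and $\psi \pm \nu = \psi(1 \pm \mu)$ is an automorphism.
\end{proof}

\subsection{Rational completion}

Let $N$ be a finitely generated torsion-free nilpotent group. By a theorem of Malcev (see \cite[Chapter~6]{Segal}), $N$ embeds in a divisible torsion-free nilpotent group $N^\Q$ in which every element has a positive power in $N$, and these properties determine $N^\Q$ up to isomorphism. A group is \emph{directly indecomposable} if it is not a direct product of two non-trivial groups, and $N$ is \emph{rationally indecomposable} if $N^\Q$ is directly indecomposable.

The first item below is \cite[Proposition~2.18]{Senden22}, with a shorter proof.

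\begin{prop} \label{prop:nilpotent}
Let $N$ be a finitely generated torsion-free nilpotent group.
\begin{enumerate}[1)]
	\item If $N^\Q$ has no non-trivial abelian direct factor, then $N$ satisfies \textup{(Z)}.
	\item If $N$ is non-abelian and rationally indecomposable, then $N$ is directly indecomposable and satisfies \textup{(Z)}.
\end{enumerate}
\end{prop}
\begin{proof}
If a direct product $A \times B$ is a subgroup of finite index in $N$, then both $N^\Q$ and $A^\Q \times B^\Q$ have the defining properties of its completion. Hence
\begin{equation} \label{eq:completion}
	N^\Q \cong A^\Q \times B^\Q.
\end{equation}

Suppose that $z \in Z(N) \setminus I(N)$. As $N/I(N)$ is free abelian, there is a homomorphism $f \colon N \to \Z$ with $f(z) \neq 0$. Then $\ker f \times \langle z \rangle = f^{-1}(f(z)\Z)$ has finite index in $N$, so $\Q$ is a direct factor of $N^\Q$ by \eqref{eq:completion}. This proves the first item. In the second, $N^\Q$ is non-abelian and directly indecomposable, so the first item applies, and \eqref{eq:completion} rules out a non-trivial decomposition of $N$.
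\end{proof}

\section{Main results}

By Proposition~\ref{prop:nilpotent}, the hypotheses on the groups $G_i$ throughout this section hold for all non-abelian, rationally indecomposable, finitely generated torsion-free nilpotent groups. For those groups, Theorem~\ref{theo:aut} gives Theorem~3.1 of \cite{Senden22} and its converse. Theorem~\ref{theo:spec} and Corollary~\ref{cor:abelian} give Theorem~3.6 and Corollary~3.9 of that paper.

\subsection{Automorphism group}

\begin{theorem} \label{theo:aut}
Let $G_1, \ldots, G_k$ be non-abelian directly indecomposable groups satisfying \textup{(Z)}, and put $G = G_1 \times \cdots \times G_k$. A matrix $(\phi_{ij})_{ij}$ of homomorphisms $\phi_{ij} \colon G_j \to G_i$ represents an automorphism of $G$ if and only if there is a permutation $\sigma$ of $\{1, \ldots, k\}$ such that, for each $i$,
\begin{enumerate}[1)]
	\item $\phi_{i\sigma(i)}$ is an isomorphism;
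	\item $\im\phi_{ij} \leq Z(G_i)$ for all $j \neq \sigma(i)$.
\end{enumerate}
In that case, each row and each column contains exactly one isomorphism.
\end{theorem}

The proof rests on the following calculation.

\begin{lemma} \label{lem:split}
Let $H$ be a group satisfying \textup{(Z)}. Suppose that $\theta, \eta \in \End(H)$ have commuting images and that $\theta + \eta = 1$. Then $H = \im\theta^2 \times \im\eta^2$.
\end{lemma}
\begin{proof}
Start from $x = \theta(x)\eta(x)$. Applying $\theta$ to this equation gives $\theta(x) = \theta^2(x) \cdot \theta\eta(x)$, whereas substituting $\theta(x)$ for $x$ gives $\theta(x) = \theta^2(x) \cdot \eta\theta(x)$. Hence $\theta\eta = \eta\theta$. The image of this map lies in $\im\theta \cap \im\eta$. It therefore commutes with both $\im\eta$ and $\im\theta$, so it is central. By Lemma~\ref{lem:central},
\[
	\theta^2\eta^2 = \eta^2\theta^2 = (\theta\eta)^2 = 0.
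\]
Now expand $1 = (\theta + \eta)^3$. The six mixed terms have central image, so we may collect them to obtain, for all $x \in H$,
\[
	x = \theta^3(x) \cdot \bigl(\theta^2\eta(x)\bigr)^3 \cdot \bigl(\theta\eta^2(x)\bigr)^3 \cdot \eta^3(x).
\]
The first two factors lie in $\im\theta^2$ and the last two in $\im\eta^2$, so these commuting subgroups generate $H$. If $x$ lies in both, then $\eta^2(x) = \theta^2(x) = 1$. All four factors are then trivial, and so is $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:aut}]
Let $\phi = (\phi_{ij})_{ij} \in \Aut(G)$, write $\phi^{-1} = (\phi'_{ij})_{ij}$ and fix $i$. The endomorphisms $\phi_{ij}\phi'_{ji}$ of $G_i$, for $1 \leq j \leq k$, have pairwise commuting images and add up to $1$. As $G_i$ is non-abelian, one of them has non-central image. Call it $\theta$, call its index $\sigma(i)$, and let $\eta$ be the sum of the others.

Since $G_i$ is directly indecomposable, Lemma~\ref{lem:split} shows that $\theta$ or $\eta$ is surjective. It cannot be $\eta$, whose image commutes with the non-central subgroup $\im\theta$. So $\theta$ is surjective, and hence so is $\phi_{i\sigma(i)}$. The images of the other entries in row $i$ commute with $\im\phi_{i\sigma(i)} = G_i$, which proves the second condition.

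Having done this for each $i$, let $\nu$ be the matrix obtained from $\phi$ by replacing all entries $\phi_{i\sigma(i)}$ by $0$. It represents a homomorphism $G \to Z(G)$. By Lemma~\ref{lem:central}, $\psi = \phi - \nu$ is an automorphism, and it is given by
\begin{equation} \label{eq:monomial}
	\psi(x_1, \ldots, x_k) = \bigl(\phi_{1\sigma(1)}(x_{\sigma(1)}), \ldots, \phi_{k\sigma(k)}(x_{\sigma(k)})\bigr).
\end{equation}
Because $\psi$ is injective, every index occurs as some $\sigma(i)$. Thus $\sigma$ is a permutation, and the bijectivity of $\psi$ says that each $\phi_{i\sigma(i)}$ is an isomorphism. No other entry is surjective, as the groups $G_i$ are non-abelian.

Conversely, a matrix satisfying both conditions represents $\psi + \nu$, where $\psi$ is the automorphism \eqref{eq:monomial} and $\nu$ has central image. This is an automorphism by Lemma~\ref{lem:central}.
\end{proof}

\subsection{Reidemeister spectrum}

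\begin{theorem} \label{theo:spec}
Let $G_1, \ldots, G_k$ be pairwise non-isomorphic, finitely generated, non-abelian, directly indecomposable groups satisfying \textup{(Z)}. Put $G = G_1^{r_1} \times \cdots \times G_k^{r_k}$, where $r_1, \ldots, r_k \geq 1$. Then
\[
	\SpecR(G) = \prod_{i = 1}^{k} \Biggl( \bigcup_{j = 1}^{r_i} \SpecR(G_i)^{(j)} \Biggr).
\]
\end{theorem}
\begin{proof}
Apply Theorem~\ref{theo:aut} to the $r_1 + \cdots + r_k$ factors of $G$. Every automorphism is of the form $\psi + \nu$, with $\psi$ as in \eqref{eq:monomial} and $\im\nu \leq Z(G)$, and $R(\psi + \nu) = R(\psi)$ by Lemma~\ref{lem:central}. So only the automorphisms $\psi$ need to be considered.

The permutation $\sigma$ of such a $\psi$ permutes the $r_i$ copies of each $G_i$ among themselves. By \eqref{eq:product} and Lemma~\ref{lem:cycle}, $R(\psi)$ is a product with one term for each cycle of $\sigma$. A cycle on copies of $G_i$ contributes $R(\chi)$, where $\chi \in \Aut(G_i)$ is the composition of the entries along the cycle. The number $j$ of cycles on the copies of $G_i$ can be any of $1, \ldots, r_i$. The compositions $\chi$ can be prescribed independently, by taking all entries but one in each cycle to be the identity. This gives the formula.
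\end{proof}

\subsection{Abelian factors}

By Proposition~\ref{prop:nilpotent}, the next result contains \cite[Theorem~3.8]{Senden22}.

\begin{prop} \label{prop:abelian}
If $G$ is finitely generated and satisfies \textup{(Z)}, then for all $r \geq 0$,
\[
	\SpecR(G \times \Z^r) = \SpecR(G) \cdot \SpecR(\Z^r).
\]
\end{prop}
\begin{proof}
The inclusion $\supseteq$ follows from \eqref{eq:product}. For the other, take $\phi \in \Aut(G \times \Z^r)$ and write
\[
	\phi = \begin{pmatrix} \alpha & \beta \\ \gamma & \delta \end{pmatrix}, \qquad
	\phi^{-1} = \begin{pmatrix} \alpha' & \beta' \\ \gamma' & \delta' \end{pmatrix}, \qquad
	\phi_0 = \begin{pmatrix} \alpha & \beta \\ 0 & \delta \end{pmatrix}.
\]
As $\Z^r$ is central, $\beta$ and $\beta'$ map into $Z(G) \leq I(G)$, while $\gamma$ and $\gamma'$ are trivial on $I(G)$. From $\phi\phi^{-1} = 1$ we thus read off $\delta\delta' = 1$ and $\alpha\alpha' = 1 - \beta\gamma'$. The latter map is bijective by Lemma~\ref{lem:central}. By symmetry, $\delta'\delta$ and $\alpha'\alpha$ are bijective too, so $\alpha$ and $\delta$ are automorphisms.

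The endomorphisms $\phi$ and $\phi_0$ satisfy the hypotheses of Lemma~\ref{lem:extension} with $K = I(G) \times \Z^r$. So do $\phi_0$ and $\alpha \times \delta$, with $K = G \times 1$. Therefore $R(\phi) = R(\phi_0) = R(\alpha)R(\delta)$.
\end{proof}

\begin{cor} \label{cor:abelian}
Let $G$ be as in Theorem~\ref{theo:spec} and let $r \geq 0$. Then
\[
	\SpecR(G \times \Z^r) = \SpecR(\Z^r) \cdot \prod_{i = 1}^{k} \Biggl( \bigcup_{j = 1}^{r_i} \SpecR(G_i)^{(j)} \Biggr).
\]
Consequently, $G \times \Z^r$ has the $R_\infty$-property exactly when some $G_i$ has it.
\end{cor}
\begin{proof}
The group $G$ satisfies (Z), so we can combine Proposition~\ref{prop:abelian} with Theorem~\ref{theo:spec}. For the last claim, note that inversion on $\Z^r$ has the finite Reidemeister number $2^r$.
\end{proof}

\section{Examples}

\subsection{Nilpotent groups with decomposable completion}

Our results apply to every non-trivial, directly indecomposable, finitely generated torsion-free nilpotent group whose completion has no non-trivial abelian direct factor. Der\'e and Vandermeersch show that direct indecomposability alone does not suffice for the description in Theorem~\ref{theo:aut} \cite[Subsection~5.3]{DV}. They ask whether automorphisms nevertheless permute the factors up to a homomorphism into the centre \cite[Open question~1.2]{DV}. Theorem~\ref{theo:aut} answers this affirmatively when none of the completions has a non-trivial abelian direct factor.

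Such a completion may well be decomposable. Let $H_1$ and $H_2$ be copies of the integral Heisenberg group, and let $c_i$ generate $Z(H_i)$. Let $N \leq H_1^\Q \times H_2^\Q$ be generated by $H_1 \times H_2$ and the central element $w$ with $w^2 = c_1c_2$. Then $N^\Q = H_1^\Q \times H_2^\Q$. The centre of $N$ is free abelian on $c_1$ and $w$, and it contains $\gamma_2(N) = \langle c_1, c_2 \rangle$ with index $2$. So $N$ satisfies (Z).

Suppose that $N = A \times B$ with $A$ and $B$ non-trivial. Their centres are non-trivial, hence infinite cyclic. As $\gamma_2(N) = \gamma_2(A) \times \gamma_2(B)$ is central of rank $2$, there is an $a \in A$ with $1 \neq [a, N] \leq Z(A)$. The subgroup $[a, N]$ has the form $\langle c_1^{d_1}, c_2^{d_2} \rangle$, so $Z(A)$ contains a non-trivial power of $c_1$ or of $c_2$. Neither $c_i$ is a proper power in $Z(N)$, so $Z(A)$ is $\langle c_1 \rangle$ or $\langle c_2 \rangle$. The same holds for $Z(B)$, which contradicts $w \in Z(A) \times Z(B)$. Thus $N$ is directly indecomposable. For instance,
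\[
	\SpecR(N \times N) = \SpecR(N) \cup \SpecR(N)^{(2)}.
\]

\subsection{Centreless groups}

A centreless group satisfies (Z) trivially. Theorem~\ref{theo:aut} therefore also contains the description of the automorphisms of products of directly indecomposable centreless groups from \cite{Johnson,Senden21}. Moreover, Corollary~\ref{cor:abelian} applies to products in which finitely generated groups of this kind occur alongside the nilpotent groups above.

\end{document}
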